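\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inter}{int}

\title{Convergence of series for transmutation kernels\\ and potentials with trivial monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A necessary and sufficient condition is obtained for the representation of the integral kernel of a Delsarte transmutation operator by the Kravchenko--Torba series in generalized wave polynomials. The series converges to the kernel locally uniformly in the square $|x|,|t|<b$ if and only if the potential extends to the disc $|z|<b$ as a meromorphic function with trivial monodromy. If $R$ is the radius of the largest disc with this property and $b<R$, the exact geometric rate of convergence is $b/R$.

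The proof is based on a contour integral for the kernel which is insensitive to poles with trivial monodromy, and on two equations of the Gelfand--Levitan type. The same tools give the exact rates of the best approximation of the kernel by generalized wave polynomials, of its Fourier--Legendre series, and of the corresponding Neumann series of Bessel functions. There the disc is replaced by an ellipse. Several examples are considered.
\end{abstract}

\section{Introduction}

Transmutation operators go back to J.~Delsarte \cite{Delsarte} and are among the basic instruments of the spectral theory of differential equations (see, e.g., \cite{Carroll}, \cite{Levitan}, \cite{Marchenko}). For a continuous potential $q$ on $[-b,b]$, the operators $-\frac{d^2}{dx^2}+q(x)$ and $-\frac{d^2}{dx^2}$ are intertwined by a Volterra integral operator. Its kernel $K(x,t)$ is rarely known explicitly, and it is natural to look for convergent expansions.

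Kravchenko and Torba \cite[Theorem 8.7]{KT} represented $K$ as a generalized Taylor series in the generalized wave polynomials of \cite{KKTT}, and expressed the coefficients through the derivatives of $q$ at the origin. Their theorem is conditional. Besides $q\in C^\infty[-b,b]$, it assumes that the Goursat data of $K$ already possess uniformly convergent expansions of the same kind. It does not say which potentials have this property. The answer is not simply holomorphy in the disc $|z|<b$: the computations in \cite{KT} show rapid convergence for $q=1-2\sech^2x$ and $b=4$, although this potential has poles at $\pm i\pi/2$.

In this work we determine when the representation holds and how fast the series converges. Call a meromorphic potential monodromy-free if all solutions of $y''=(q+\lambda)y$ are meromorphic for every $\lambda$. Let $R$ be the radius of the largest disc centered at the origin to which $q$ has a monodromy-free extension. We prove that the series converges to $K$ uniformly when $b<R$, with the exact rate $b/R$, and that no such expansion exists when $b>R$. For $b=R$ the series converges inside the square $|x|,|t|<b$. Its uniform convergence on the closed square is then equivalent to the convergence of four explicit numerical series, and both outcomes occur. The only assumption is that $q$ is continuous and complex valued.

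Later research turned to other expansions. Uniform approximation of $K$ by generalized wave polynomials was developed in \cite{KT2}. In \cite{KT3} a Taylor theorem with the Peano remainder was proved, together with direct and inverse theorems for potentials of finite smoothness. The series representation is stated there in the same conditional form, and exponential convergence of the approximations is reported as a numerical observation. Kravchenko, Navarro and Torba \cite{KNT} found a Fourier--Legendre expansion of $K$ valid for every continuous $q$. Their estimates for the kernel, as well as the recent ones in \cite{KT4}, are of power order. We find the exact geometric rate for both of these methods. It is given by the largest Bernstein ellipse in which $q$ is monodromy-free. In particular, the convergence is faster than every geometric progression precisely when $q$ is monodromy-free in the whole plane.

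Trivial monodromy is known to play a role in related questions. Its local description is due to Duistermaat and Gr\"unbaum \cite{DG}, and Ishkin \cite{Ishkin} gave a criterion for trivial monodromy along a convex curve. Its connection with terminating Hadamard expansions appears in \cite{CFV}, \cite{Iliev}, and convergence of the heat expansion for special coupling constants was discussed in \cite{Slob}. Closest in spirit to the necessity part of our result is the local inverse scattering theory of Domrin \cite{Domrin}, where Gevrey estimates for formal scattering data imply meromorphic continuation of the potential. For the sufficiency part we adapt the Cauchy--Heine argument of asymptotic analysis (see \cite{Sibuya}). We have not found in the literature the equivalence, on one and the same domain, between trivial monodromy of $q$ and holomorphy of the kernel. This equivalence is what yields the exact constants.

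The material is arranged in the following way. Sections \ref{SectTO} and \ref{SectMF} collect the required facts on transmutation operators and on monodromy-free potentials. In Section \ref{SectPre} approximation of $K$ is reduced to polynomial approximation of two functions of one variable. In Section \ref{SectDirect} we continue the kernel of a monodromy-free potential into the complex domain, and in Section \ref{SectConverse} we prove the converse statements. Section \ref{SectCoef} gives short formulae for the expansion coefficients. The main result, Theorem \ref{ThMain}, is proved and illustrated in Section \ref{SectExp}. The exact rates for the other two methods are found in Section \ref{SectApprox}, and in Section \ref{SectSL} the result is applied to solutions of the Sturm--Liouville equation.

\section{Transmutation operators}\label{SectTO}

\subsection{The integral kernel}

Throughout, $q\in C[-b,b]$ is complex valued, $h\in\mathbb C$, and
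\[
\xi=\frac{x+t}2,\qquad \eta=\frac{x-t}2 .
\]
The kernel is defined by $K(x,t)=K(x,t;h)=H(\xi,\eta)$, where $H$ is the solution of
\begin{equation}\label{IntH}
H(\xi,\eta)=\frac h2+\frac12\int_0^\xi q(s)\,ds+\int_0^\xi\!\!\int_0^\eta q(\xi'+\eta')H(\xi',\eta')\,d\eta'\,d\xi' .
\end{equation}
Successive approximations give $H$ for $|\xi|,|\eta|,|\xi+\eta|\le b$. Thus $K$ is defined on the hexagon $\mathbf D=\{|x|\le b,\ |x|+|t|\le 2b\}$, which contains the square $\mathbf S=[-b,b]^2$. It belongs to $C^1(\mathbf D)$ and depends continuously on $q\in C[-b,b]$ in the norm of this space. We have
\begin{equation}\label{Gdata}
K(x,x)=\frac h2+\frac12\int_0^xq(s)\,ds,\qquad K(x,-x)=\frac h2 .
\end{equation}
If $q\in C^p$ with $p\ge1$, then $K\in C^{p+1}$ and $K$ solves
\begin{equation}\label{KG}
W_{xx}-W_{tt}=q(x)W .
\end{equation}
The following fact is standard.

\begin{lemma}\label{LemHol}
Let $q$ extend holomorphically from $\Omega\cap[-b,b]$ to a convex domain $\Omega\ni0$. Then $H$ extends holomorphically to $\{(\xi,\eta):\xi,\eta,\xi+\eta\in\Omega\}$. If $\Omega$ and the extension of $q$ are bounded, then $H$ and its first derivatives are bounded on this set.
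\end{lemma}

\begin{proof}
Integrate in \eqref{IntH} along straight segments. The point $\xi'+\eta'$ stays in the parallelogram with the vertices $0,\xi,\xi+\eta,\eta$, which lies in $\Omega$. The $n$-th term of the Neumann series is holomorphic and is $O\bigl((M|\xi\eta|)^n/(n!)^2\bigr)$, where $M$ bounds $|q|$ on the parallelogram. The bounds for the derivatives follow by differentiating \eqref{IntH}.
\end{proof}

\begin{theorem}[{see \cite{Marchenko}, \cite{CKT}, \cite[Section 3]{KT}}]\label{ThT}
The operator
\[
Tv(x)=v(x)+\int_{-x}^xK(x,t)v(t)\,dt
\]
and its inverse are bounded on $C[-b,b]$. For $v\in C^2[-b,b]$ one has $(Tv)''-qTv=T[v'']$, $Tv(0)=v(0)$ and $(Tv)'(0)=v'(0)+hv(0)$. The kernels with different parameters satisfy
\begin{equation}\label{Changeh}
K(x,t;h_2)=K(x,t;h_1)+\frac{h_2-h_1}2\Bigl(1+\int_t^x\bigl(K(x,s;h_1)-K(x,-s;h_1)\bigr)ds\Bigr).
\end{equation}
\end{theorem}

On functions of $(x,t)$ the operator $T$ acts in the first variable. The symbol $\|\cdot\|$ denotes the maximum norm on $\mathbf S$ or on $[-b,b]$.

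A continuous function $W$ on $\mathbf S$ will be called a \emph{generalized solution} of \eqref{KG} if, written in the variables $\xi,\eta$, it satisfies
\begin{equation}\label{Mild}
W(\xi_2,\eta_2)-W(\xi_1,\eta_2)-W(\xi_2,\eta_1)+W(\xi_1,\eta_1)=\int_{\xi_1}^{\xi_2}\!\!\int_{\eta_1}^{\eta_2}q(\xi+\eta)W\,d\eta\,d\xi
\end{equation}
for every characteristic rectangle in $\mathbf S$. This class contains $K$ and all $C^2$ solutions, and is closed under uniform limits. Taking $\xi_1=\eta_1=0$ and iterating, we get in the variables $x,t$
\begin{equation}\label{GoursatEst}
\|W\|\le C\max_{|x|\le b}\bigl(|W(x,x)|+|W(x,-x)|\bigr),\qquad C=C(q,b).
\end{equation}

\subsection{Generalized wave polynomials}

Put $\varphi_k=T[x^k]$. These functions can be found without knowing $K$, because $\varphi_k''-q\varphi_k=k(k-1)\varphi_{k-2}$ and their initial values are given by Theorem \ref{ThT}. The generalized wave polynomials \cite{KKTT} are $u_0=\varphi_0$ and, for $n\ge1$,
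\begin{equation}\label{un}
\begin{split}
u_{2n-1}(x,t)&=\sum_{\text{even }k\le n}\binom nk\varphi_{n-k}(x)t^k=2^{n-1}T[\xi^n+\eta^n],\\
u_{2n}(x,t)&=\sum_{\text{odd }k\le n}\binom nk\varphi_{n-k}(x)t^k=2^{n-1}T[\xi^n-\eta^n].
\end{split}
\end{equation}
They are $C^2$ solutions of \eqref{KG}.

\begin{theorem}[{\cite[Theorem 8.7]{KT}}]\label{ThKT}
Let $q\in C^\infty[-b,b]$ and let $\varphi_0$ have no zeros on $[-b,b]$. Assume that there are expansions, uniformly convergent on $[-b,b]$,
\begin{equation}\label{Hyp}
\frac h2+\frac14\int_0^xq=c_0u_0(x,x)+\sum_{n=1}^\infty c_nu_{2n-1}(x,x),\qquad
\frac14\int_0^xq=\sum_{n=1}^\infty b_nu_{2n}(x,x).
\end{equation}
Then, uniformly on $\mathbf S$,
\begin{equation}\label{Series}
K(x,t)=c_0u_0(x,t)+\sum_{n=1}^\infty\bigl(c_nu_{2n-1}(x,t)+b_nu_{2n}(x,t)\bigr).
\end{equation}
The numbers $c_n$, $b_n$ are given by explicit sums over the partitions of $n$, which involve $h$ and the derivatives at the origin of $q$ and of its Darboux transform $2(\varphi_0'/\varphi_0)^2-q$.
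\end{theorem}

By \eqref{Gdata} and the parity of $u_n$ in $t$, condition \eqref{Hyp} says that \eqref{Series} holds uniformly on the diagonals $t=\pm x$. By \eqref{GoursatEst} it is therefore \emph{equivalent} to the uniform validity of \eqref{Series} on $\mathbf S$. Below we do not assume that $\varphi_0$ is free of zeros.

\section{Potentials with trivial monodromy}\label{SectMF}

\begin{definition}
A function $Q$ meromorphic in a convex domain $\Omega\subset\mathbb C$ is \emph{monodromy-free} if for every $\lambda\in\mathbb C$ all solutions of $y''=(Q+\lambda)y$ are meromorphic in $\Omega$. A continuous function given on an interval $I$ is \emph{monodromy-free in $\Omega$} if it coincides with such a $Q$ on $I\cap\Omega$.
\end{definition}

Every holomorphic function is monodromy-free. The next criterion makes the property easy to check. We use it only in examples.

\begin{theorem}[{\cite[Proposition 3.3]{DG}}]\label{ThDG}
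A meromorphic function $Q$ is monodromy-free if and only if at each of its poles $a$
\[
Q(z)=\frac{m(m+1)}{(z-a)^2}+\sum_{j=0}^\infty Q_j(z-a)^j,\qquad m\in\mathbb N,\qquad Q_1=Q_3=\dots=Q_{2m-1}=0 .
\]
\end{theorem}

\begin{definition}
The \emph{monodromy radius} $R\in[0,\infty]$ of $q\in C[-b,b]$ is the supremum of those $r>0$ for which $q$ is monodromy-free in the disc $|z|<r$. If there are no such $r$, then $R=0$.
\end{definition}

Note that $R$ does not depend on $h$, and that $R>0$ exactly when $q$ is analytic at the origin.

\section{The preimage of the integral kernel}\label{SectPre}

The function $T^{-1}K$ solves the wave equation. This fact is used in \cite{KT} and \cite[Section 5]{KT3}, and we need it in the following form. For $|z|\le b$ put
\begin{equation}\label{PhiPsi}
\Phi(z)=\frac12K(0,2z)+\frac12\int_0^{2z}L(s)\,ds,\qquad
\Psi(z)=\frac12K(0,-2z)-\frac12\int_0^{-2z}L(s)\,ds,
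\end{equation}
where $L(t)=K_x(0,t)-hK(0,t)$. Then $\Phi(0)=\Psi(0)=h/4$.

\begin{proposition}\label{PropGL}
Let $F(x,t)=\Phi(\xi)+\Psi(\eta)$. Then $K=TF$, that is,
\begin{equation}\label{GL}
K(x,t)=F(x,t)+\int_{-x}^xK(x,s)F(s,t)\,ds,\qquad (x,t)\in\mathbf D .
\end{equation}
\end{proposition}

\begin{proof}
By construction $F(0,t)=K(0,t)$ and $F_x(0,t)=L(t)$. If $q\in C^1$, then $F\in C^2$ and $F_{xx}=F_{tt}$. By Theorem \ref{ThT} the function $TF$ solves \eqref{KG} and has the same Cauchy data as $K$ on the segment $x=0$, $|t|\le2b$. The domain of determinacy of this segment contains $\mathbf D$, so $TF=K$. A continuous $q$ is a uniform limit of $C^1$ potentials. Their kernels converge in $C^1(\mathbf D)$, and \eqref{GL} passes to the limit.
\end{proof}

For arbitrary complex numbers $c_n$, $b_n$ denote
\begin{equation}\label{Partial}
\begin{gathered}
K_N=c_0u_0+\sum_{n=1}^N(c_nu_{2n-1}+b_nu_{2n}),\\
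\Phi_N(z)=\frac{c_0}2+\sum_{n=1}^N2^{n-1}(c_n+b_n)z^n,\qquad
\Psi_N(z)=\frac{c_0}2+\sum_{n=1}^N2^{n-1}(c_n-b_n)z^n .
\end{gathered}
\end{equation}

\begin{proposition}\label{PropNorm}
There is a constant $C=C(q,h,b)$ such that
\[
C^{-1}\|K-K_N\|\le\|\Phi-\Phi_N\|+\|\Psi-\Psi_N\|\le C\|K-K_N\| .
\]
\end{proposition}

\begin{proof}
Let $\phi=\Phi-\Phi_N$, $\psi=\Psi-\Psi_N$ and $w(x,t)=\phi(\xi)+\psi(\eta)$. By \eqref{un} and \eqref{GL}, $K-K_N=Tw$, so $\|K-K_N\|$ is comparable to $\|w\|$. Clearly $\|w\|\le\|\phi\|+\|\psi\|$. Since $\phi(0)=\psi(0)$, we also have $\phi(x)=w(x,x)-\frac12w(0,0)$ and $\psi(x)=w(x,-x)-\frac12w(0,0)$.
\end{proof}

\section{Analytic continuation of integral kernels}\label{SectDirect}

The successive approximations of Lemma \ref{LemHol} break down at the first pole of the potential. We replace them by an integral in the spectral parameter.

Let $0\le x_0\le b$, and let $Q$ be monodromy-free in a convex domain $\Omega\supset[0,x_0]$ and have no poles on $[0,x_0]$. Choose a closed convex polygon $\Pi\subset\Omega$ with $[0,x_0]\subset\inter\Pi$ such that no pole lies on a segment joining a vertex to another vertex, to $0$ or to $x_0$. Every compact subset of $\Omega$ lies in the interior of such a polygon. Indeed, the poles are locally finite, so the vertices can be slightly moved, one after another, off finitely many lines. Let $U$ be an open disc centered at $x_0$, so small that $\overline U\subset\inter\Pi$ and that the segments joining the points of $\overline U$ to the vertices and to $0$ contain no poles.

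Consider the equation
\begin{equation}\label{SLk}
w''=(Q(z)+\kappa^2)w .
\end{equation}
Let $w_1,w_2$ be its solutions with $w_1(0)=w_2'(0)=1$ and $w_1'(0)=w_2(0)=0$. By hypothesis they are single valued in $\Omega$. Away from the poles of $Q$ they are holomorphic in $(z,\kappa)$. Put
\[
y=w_1+(\kappa+h)w_2,\qquad s(z,\zeta)=w_2(z)w_1(\zeta)-w_1(z)w_2(\zeta).
\]
Thus $s(\cdot,\zeta)$ is the solution which vanishes at $\zeta$ and has derivative $1$ there. Every solution $w$ satisfies the identity
\begin{equation}\label{Interp}
s(a,d)w(z)=w(a)s(z,d)+w(d)s(a,z),
\end{equation}
as one checks directly for $w=w_1$ and $w=w_2$.

Since the solutions are single valued, $s(z,\zeta)$ may be computed by integrating \eqref{SLk} along the straight segment $[\zeta,z]$, provided that this segment is free of poles. This is where trivial monodromy is used. The usual Volterra equation on a segment gives, as $\kappa\to\infty$,
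\begin{equation}\label{Asym}
s(z,\zeta)=\frac{\sinh\kappa(z-\zeta)}{\kappa}+O\Bigl(\frac{e^{|\re\kappa(z-\zeta)|}}{|\kappa|^2}\Bigr),\qquad
y(z)=e^{\kappa z}+O\Bigl(\frac{e^{|\re\kappa z|}}{|\kappa|}\Bigr).
\end{equation}
These estimates are uniform as long as $[\zeta,z]$, respectively $[0,z]$, stays in a compact set without poles.

The values of $\kappa$ for which $\re\kappa z$ is constant along some side of $\Pi$ form finitely many rays. They cut the plane into sectors. To each closed sector there correspond two vertices $a$ and $d$ such that
\[
\re\kappa d\le\re\kappa z\le\re\kappa a\qquad\text{for all }z\in\Pi .
\]
If $z\in\Pi$ is at a distance at least $\varepsilon$ from $\partial\Pi$, then
\begin{equation}\label{Gap}
\re\kappa(a-z)\ge\varepsilon|\kappa|,\qquad \re\kappa(z-d)\ge\varepsilon|\kappa| .
\end{equation}
In particular, $s(a,d)\ne0$ for large $\kappa$ in the sector. By \eqref{Interp} we have there $y(x)=y^++y^-$, where
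\[
y^+(x,\kappa)=\frac{y(a)s(x,d)}{s(a,d)},\qquad y^-(x,\kappa)=\frac{y(d)s(a,x)}{s(a,d)} .
\]

\begin{lemma}\label{LemJump}
Uniformly for $x\in\overline U$, as $\kappa\to\infty$,
\begin{equation}\label{ypm}
y^+=e^{\kappa x}\bigl(1+O(|\kappa|^{-1})\bigr),\qquad y^-=e^{-\kappa x}\,O(|\kappa|^{-1}).
\end{equation}
On the common ray of two adjacent sectors the difference $J$ of the two values of $y^+$ satisfies
\begin{equation}\label{Jump}
J(x,\kappa)=O\bigl(e^{\re\kappa(x-2a)}+e^{\re\kappa(2d-x)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Asym} and \eqref{Gap}, for each of the pairs $(z,\zeta)=(a,d),(a,x),(x,d)$,
\[
s(z,\zeta)=\frac{e^{\kappa(z-\zeta)}}{2\kappa}\bigl(1+O(|\kappa|^{-1})\bigr).
\]
Likewise $y(a)=e^{\kappa a}(1+O(|\kappa|^{-1}))$ and $y(d)=e^{-\kappa d}O(|\kappa|^{-1})$. This gives \eqref{ypm}.

Let $a',d'$ correspond to the adjacent sector. On the common ray $\re\kappa a=\re\kappa a'$ and $\re\kappa d=\re\kappa d'$. Hence the estimates above remain true there when $a$ is replaced by $a'$ or $d$ by $d'$. Moreover, $s(a,a')$ and $s(d,d')$ are $O(|\kappa|^{-1})$ by \eqref{Asym}. Write $E(a,d)=y(a)s(x,d)/s(a,d)$. Applying \eqref{Interp} to $w=y$ and to $w=s(\cdot,d')$, we obtain
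\begin{align*}
E(a,d)-E(a',d)&=-\frac{y(d)\,s(x,d)\,s(a,a')}{s(a,d)\,s(a',d)}=O\bigl(|\kappa|^{-1}e^{\re\kappa(x-2a)}\bigr),\\
E(a',d)-E(a',d')&=-\frac{y(a')\,s(a',x)\,s(d,d')}{s(a',d)\,s(a',d')}=O\bigl(e^{\re\kappa(2d-x)}\bigr).
\end{align*}
The sum of these two differences is $\pm J$.
\end{proof}

\begin{proposition}\label{PropContour}
The limit
\begin{equation}\label{Contour}
\mathcal K(x,t)=\lim_{r\to\infty}\frac1{2\pi i}\oint_{|\kappa|=r}y^+(x,\kappa)e^{-\kappa t}\,d\kappa
\end{equation}
exists and is holomorphic in $V=\{(x,t)\in\mathbb C^2: x\in U,\ \xi,\eta\in\inter\Pi\}$. If $x\in U$, $0<x\le b$ and $Q=q$ on $[0,x]$, then $\mathcal K(x,t)=K(x,t)$ for $-x<t<x$.
\end{proposition}

\begin{proof}
For a fixed large $r$ the integral is holomorphic in $(x,t)$. By Cauchy's theorem in each sector, the integrals over the circles of radii $r<r'$ differ by a sum of integrals of $\pm Je^{-\kappa t}$ over the parts of the rays between these circles. By \eqref{Jump},
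\[
Je^{-\kappa t}=O\bigl(e^{-2\re\kappa(a-\eta)}+e^{-2\re\kappa(\xi-d)}\bigr).
\]
On a compact subset of $V$ this is $O(e^{-2\varepsilon|\kappa|})$ for some $\varepsilon>0$, by \eqref{Gap}. So the limit exists locally uniformly in $V$.

Now let $x$ and $t$ be real and as in the statement. Then $(x,t)\in V$, and by Theorem \ref{ThT}
\[
y(x)-e^{\kappa x}=\int_{-x}^xK(x,\tau)e^{\kappa\tau}\,d\tau .
\]
Since $e^{\kappa(x-t)}$ is entire, we may replace $y^+$ in \eqref{Contour} by $y^+-e^{\kappa x}$. On the left half of the circle the new integrand is $O(r^{-1}e^{(x-t)\re\kappa})$, and its integral tends to zero by Jordan's lemma. On the right half we write
\[
y^+-e^{\kappa x}=\bigl(y(x)-e^{\kappa x}\bigr)-y^- .
\]
The contribution of $y^-e^{-\kappa t}=O(r^{-1}e^{-(x+t)\re\kappa})$ also tends to zero. The remaining term is entire in $\kappa$, so the half circle can be replaced by the segment from $-ir$ to $ir$. Hence
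\[
\mathcal K(x,t)=\lim_{r\to\infty}\int_{-x}^xK(x,\tau)\frac{\sin r(\tau-t)}{\pi(\tau-t)}\,d\tau=K(x,t),
\]
because $K(x,\cdot)\in C^1[-x,x]$.
\end{proof}

\begin{theorem}\label{ThDirect}
Let $\Omega$ be a convex domain.
\begin{enumerate}
\item[(i)] If $0<x_0\le b$, $[0,x_0]\subset\Omega$ and $q|_{[0,x_0]}$ is monodromy-free in $\Omega$, then $K(x_0,\cdot)$ extends holomorphically from $[-x_0,x_0]$ to $\{t:(x_0\pm t)/2\in\Omega\}$.
\item[(ii)] If $\Omega=-\Omega$ and $q$ is monodromy-free in $\Omega$, then $K(0,\cdot)$ and $K_x(0,\cdot)$ extend holomorphically from $2\Omega\cap[-2b,2b]$ to $2\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function $\mathcal K(x_0,\cdot)$ is an extension to the convex set $\{t:(x_0\pm t)/2\in\inter\Pi\}$. Let $\Pi$ run through an increasing sequence of polygons exhausting $\Omega$. The extensions agree by the identity theorem.

(ii) Take $x_0=0$ and $I=\inter\Pi\cap(-b,b)$. The potential is analytic on $I$. By Lemma \ref{LemHol}, applied to thin rectangles around subintervals of $I$, the kernel $K$ is real analytic on the open convex set $\{(x,t)\in\mathbb R^2:x\in U\cap I,\ \xi,\eta\in I\}$. It coincides with $\mathcal K$ on the nonempty open part $|t|<x$ of this set, and hence on the whole set. Thus $\mathcal K(0,\cdot)$ and $\mathcal K_x(0,\cdot)$ are extensions to $\{t:\pm t/2\in\inter\Pi\}$. The points $t=\pm2b$, if they belong to this set, are covered by continuity. It remains to exhaust $\Omega$ as before.
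\end{proof}

\section{Analytic continuation of potentials}\label{SectConverse}

For the converse statements we read an identity of the form \eqref{GL} as an equation for $K(x,\cdot)$, as in the Gelfand--Levitan method \cite{Levitan}.

\begin{lemma}\label{LemFred}
Let $\Omega$ be a convex domain, and let $I\subset\Omega\cap[-b,b]$ be a nondegenerate interval containing $0$. Let $G(z;\sigma,\tau)$ be continuous on $\Omega\times[-1,1]^2$ and holomorphic in $z$. Suppose that
\begin{equation}\label{Fred}
K(x,x\tau)=G(x;1,\tau)+x\int_{-1}^1K(x,x\sigma)G(x;\sigma,\tau)\,d\sigma,\qquad x\in I,\quad|\tau|\le1 .
\end{equation}
Then $q|_I$ is monodromy-free in $\Omega$.
\end{lemma}

\begin{proof}
The operators $\mathcal G(z)k(\tau)=z\int_{-1}^1k(\sigma)G(z;\sigma,\tau)\,d\sigma$ form a holomorphic family of compact operators on $C[-1,1]$, and $\mathcal G(0)=0$. By the analytic Fredholm theorem \cite{Steinberg}, $(1-\mathcal G(z))^{-1}$ is meromorphic in $\Omega$. So is the $C[-1,1]$-valued function
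\[
k(z,\cdot)=(1-\mathcal G(z))^{-1}G(z;1,\cdot).
\]
By \eqref{Fred}, $k(x,\tau)=K(x,x\tau)$ for all $x\in I$ outside a discrete subset of $\Omega$. Since $K$ is continuous, $k$ has no poles on $I$ and the equality holds everywhere on $I$.

The meromorphic function $Q(z)=2\frac{d}{dz}k(z,1)$ equals $q$ on $I$ by \eqref{Gdata}. If $v''=\lambda v$, the function
\[
w(z)=v(z)+z\int_{-1}^1k(z,\tau)v(z\tau)\,d\tau
\]
is meromorphic in $\Omega$ and equals $Tv$ on $I$. It satisfies $w''=(Q+\lambda)w$ on $I$, and hence in $\Omega$. By Theorem \ref{ThT} its initial values at $0$ can be made arbitrary.
\end{proof}

\begin{theorem}\label{ThEquiv}
Let $\Omega=-\Omega$ be a convex domain. The functions $\Phi$ and $\Psi$ both extend holomorphically from $\Omega\cap[-b,b]$ to $\Omega$ if and only if $q$ is monodromy-free in $\Omega$.
\end{theorem}

\begin{proof}
If $q$ is monodromy-free, use Theorem \ref{ThDirect}(ii) and \eqref{PhiPsi}. Conversely, if the extensions exist, then \eqref{GL} gives \eqref{Fred} on $I=\Omega\cap[-b,b]$ with
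\[
G(z;\sigma,\tau)=\Phi\Bigl(z\frac{\sigma+\tau}2\Bigr)+\Psi\Bigl(z\frac{\sigma-\tau}2\Bigr).\qedhere
\]
\end{proof}

The next theorem shows that a single section of the kernel already detects the monodromy.

\begin{theorem}\label{ThSection}
Let $0<x_0\le b$, and let $\Omega\supset[0,x_0]$ be a convex domain symmetric with respect to the point $x_0/2$. The function $K(x_0,\cdot)$ extends holomorphically from $[-x_0,x_0]$ to $2\Omega-x_0$ if and only if $q|_{[0,x_0]}$ is monodromy-free in $\Omega$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{ThDirect}(i). For necessity we may assume that $x_0=b$. We may also assume that $h=0$, because $2\Omega-b$ is convex and symmetric about $0$, so that \eqref{Changeh} preserves holomorphy in it. The functions
\[
A(z)=K(b,z-b),\qquad B(z)=K(b,z-b)+K(b,b-z)
\]
are holomorphic in $2\Omega$. Successive approximations along the segments $[0,z]$ give a solution $P$, holomorphic in $2\Omega$, of the Volterra equation
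\begin{equation}\label{Volt}
P(z)+\int_0^zB(\zeta)P(z-\zeta)\,d\zeta=A(z).
\end{equation}
Note that $P(0)=K(b,-b)=0$. Writing $s_+=\max(s,0)$, define on $\mathbf S$
\[
\widetilde F(x,t)=P\bigl((t+x)_+\bigr)+P\bigl((t-x)_+\bigr),\qquad W=T\widetilde F .
\]
The function $\widetilde F$ is the sum of a continuous function of $\xi$ and a continuous function of $\eta$. By the Weierstrass theorem and \eqref{un}, $W$ is a uniform limit of linear combinations of the $u_n$. Hence it is a generalized solution. In the triangle $|t|\le x\le b$ we have
\[
W(x,t)=P(x+t)+\int_{-x}^t\bigl(K(x,s)+K(x,-s)\bigr)P(t-s)\,ds .
\]
Therefore $W(x,-x)=0=K(x,-x)$, and $W(b,t)=K(b,t)$ by \eqref{Volt}.

In the characteristic variables the triangle is $\xi,\eta\ge0$, $\xi+\eta\le b$, and $D=K-W$ vanishes on its sides $\xi=0$ and $\xi+\eta=b$. Identity \eqref{Mild} for the rectangle $[0,\xi]\times[\eta,b-\xi]$ becomes
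\[
D(\xi,\eta)=-\int_0^\xi\!\!\int_\eta^{b-\xi}q(\xi'+\eta')D(\xi',\eta')\,d\eta'\,d\xi' .
\]
Thus $m(\xi)=\max_{0\le\eta\le b-\xi}|D(\xi,\eta)|$ satisfies $m(\xi)\le b\|q\|\int_0^\xi m$, and $D=0$ by Gronwall's inequality. So $K=T\widetilde F$ in the triangle. This is \eqref{Fred} on $I=[0,b]$ with
\[
G(z;\sigma,\tau)=P\bigl(z(\tau+\sigma)_+\bigr)+P\bigl(z(\tau-\sigma)_+\bigr),
\]
and Lemma \ref{LemFred} applies.
\end{proof}

\section{Formulae for the expansion coefficients}\label{SectCoef}

Let $q$ be infinitely differentiable near the origin. The Gelfand--Dickey polynomials \cite{GD} are defined by $r_0=1$ and
\begin{equation}\label{rk}
r_{k+1}=\frac18\sum_{j=0}^k\bigl(2r_jr_{k-j}''-r_j'r_{k-j}'-4qr_jr_{k-j}\bigr)-\frac12\sum_{j=1}^kr_jr_{k+1-j}.
\end{equation}
Thus $r_1=-q/2$ and $r_2=(3q^2-q'')/8$. The recursion says that the formal series $g=\frac12\sum_{k\ge0}r_k\kappa^{-2k-1}$ satisfies
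\begin{equation}\label{GDeq}
2gg''-(g')^2+1=4(q+\kappa^2)g^2 .
\end{equation}
The next proposition replaces the sums over partitions in Theorem \ref{ThKT} by this classical recursion, and does not involve the Darboux transform. The equality $c_{2k}=b_{2k}$ was found in \cite{KT3}.

\begin{proposition}\label{PropCoef}
The polynomials $\Phi_N$, $\Psi_N$ from \eqref{Partial} are the Taylor polynomials of $\Phi$, $\Psi$ for all $N$ if and only if $c_0=h/2$ and
\begin{equation}\label{Coef}
\begin{gathered}
c_{2k}=b_{2k}=\frac{2hr_k-r_k'}{4\,(2k)!}\quad(k\ge1),\\
b_{2k+1}=-\frac{r_{k+1}}{2\,(2k+1)!},\qquad
c_{2k+1}=\frac{2r_{k+1}-r_k''+2hr_k'+2(q-h^2)r_k}{4\,(2k+1)!}\quad(k\ge0),
\end{gathered}
\end{equation}
where all functions are evaluated at $x=0$.
\end{proposition}

\begin{proof}
Put $k_n^\pm(x)=(\partial_t^nK)(x,\pm x)$. From \eqref{KG} and \eqref{Gdata},
\[
(k_n^\pm)''-qk_n^\pm=\pm2(k_{n+1}^\pm)',\qquad 2(k_0^+)'=q,\qquad (k_0^-)'=0 .
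\]
Hence the formal series
\[
A_+=1+\sum_{n\ge0}(-1)^nk_n^+\kappa^{-n-1},\qquad A_-=\sum_{n\ge0}(-1)^nk_n^-\kappa^{-n-1}
\]
satisfy $A_\pm''\pm2\kappa A_\pm'=qA_\pm$. By \eqref{GDeq} the series $M_\pm=(g'\pm1)/(2g)=\pm\kappa+\dots$ solve $M'+M^2=q+\kappa^2$. It follows that $Z_\pm=A_\pm'+(\pm\kappa-M_\pm)A_\pm$ satisfy $Z_\pm'+(M_\pm\pm\kappa)Z_\pm=0$. Considering the highest power of $\kappa$, we conclude that $Z_\pm=0$.

Denote
\[
X=\sum_{n\ge0}(-1)^n\partial_t^nK(0,0)\kappa^{-n-1},\qquad Y=\sum_{n\ge0}(-1)^n\partial_t^nK_x(0,0)\kappa^{-n-1}.
\]
At $x=0$ we have $A_+=1+X$, $A_-=X$ and $A_\pm'=Y\pm(h/2-\kappa X)$. The equalities $Z_\pm=0$ become
\[
Y+\frac h2+\kappa=M_+(1+X),\qquad Y-\frac h2=M_-X .
\]
Solving them and using \eqref{GDeq}, we find
\begin{equation}\label{XY}
X=(\kappa+h)g-\frac{g'+1}2,\qquad
Y-hX=\frac{h-\kappa}2+\Bigl(\frac\kappa2+h\Bigr)g'-\frac{g''}2+(q+\kappa^2-h\kappa-h^2)g .
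\end{equation}
On the other hand, $F(0,t)=K(0,t)$ and $F_x(0,t)=L(t)$. By \eqref{Partial}, the Taylor polynomials of $\Phi$ and $\Psi$ thus correspond to $c_0=h/2$ and, for $n\ge1$,
\[
\bigl(\partial_t^nK(0,0),\,L^{(n-1)}(0)\bigr)=
\begin{cases}n!\,(c_n,b_n),&n\text{ even},\\ n!\,(b_n,c_n),&n\text{ odd}.\end{cases}
\]
Since $Y-hX=\sum_{n\ge0}(-1)^nL^{(n)}(0)\kappa^{-n-1}$, comparison of the powers of $\kappa$ in \eqref{XY} gives \eqref{Coef}.
\end{proof}

\section{Expansion theorem}\label{SectExp}

We are now in a position to prove the main result.

\begin{theorem}\label{ThMain}
Let $q\in C[-b,b]$ be complex valued, let $h\in\mathbb C$, and let $R$ be the monodromy radius of $q$. If $R>0$, let $c_n$, $b_n$ be the numbers from Proposition \ref{PropCoef}.
\begin{enumerate}
\item[(i)] If $b<R$, then \eqref{Hyp} and \eqref{Series} hold, and the convergence is absolute and uniform.
\item[(ii)] If $b>R$, then neither \eqref{Hyp} nor \eqref{Series} holds uniformly, for any choice of coefficients.
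\item[(iii)] If $b=R$, then uniformly convergent expansions \eqref{Hyp} and \eqref{Series} exist if and only if the four series $\sum c_n(\pm2b)^n$ and $\sum b_n(\pm2b)^n$ converge.
\item[(iv)] If $R>0$, then \eqref{Series} holds locally uniformly in $\{(x,t)\in\mathbf S:|x|+|t|<2R\}$.
\item[(v)] If $q$ is real analytic on $(-b,b)$, in particular if $b\le R$, then
\[
\limsup_{n\to\infty}\bigl(|c_n|+|b_n|\bigr)^{1/n}=\frac1{2R},\qquad
\limsup_{N\to\infty}\|K-K_N\|^{1/N}=\frac bR .
\]
\end{enumerate}
No other coefficients can give a uniformly convergent expansion \eqref{Series}.
\end{theorem}

\begin{proof}
By Theorem \ref{ThEquiv}, $R$ is the largest $r$ such that $\Phi$ and $\Psi$ extend holomorphically from $(-r,r)\cap[-b,b]$ to the disc $|z|<r$. Condition \eqref{Hyp} is equivalent to $\|K-K_N\|\to0$. By Proposition \ref{PropNorm}, this is equivalent to the uniform convergence $\Phi_N\to\Phi$, $\Psi_N\to\Psi$ on $[-b,b]$.

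Suppose that the latter holds for some coefficients. Then $\Phi$ and $\Psi$ are sums of power series convergent at $z=\pm b$. Hence $R\ge b$, the coefficients are those of Proposition \ref{PropCoef}, and the four series in (iii) converge. This proves (ii), the uniqueness, and the necessity in (iii).

If $b<R$, the Taylor series of $\Phi$ and $\Psi$ converge to these functions absolutely and uniformly on $[-b,b]$, which gives (i). Let $b=R$ and let the four series converge. By Abel's theorem the Taylor series converge uniformly on $[-b,b]$. Their sums equal $\Phi$ and $\Psi$ on $(-b,b)$, and by continuity also at the endpoints. This completes (iii).

The value of $K-K_N=T[(\Phi-\Phi_N)(\xi)+(\Psi-\Psi_N)(\eta)]$ at $(x,t)$ involves only arguments of modulus at most $(|x|+|t|)/2$. This implies (iv).

Let $q$ be analytic on $(-b,b)$. By Lemma \ref{LemHol} so are $\Phi$ and $\Psi$. Each of them therefore equals the sum of its Taylor series on the part of $[-b,b]$ inside the disc of convergence. Hence the smaller of the two radii of convergence is $R$, and the first equality in (v) is the Cauchy--Hadamard formula. Put
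\[
\delta_N=\|\Phi-\Phi_N\|+\|\Psi-\Psi_N\|,\qquad \theta_n=2^{n-1}b^n\bigl(|c_n+b_n|+|c_n-b_n|\bigr),
\]
so that $\limsup\theta_n^{1/n}=b/R$. We always have $\theta_N\le\delta_N+\delta_{N-1}$ and $\delta_N\le\delta_0+\sum_{n=1}^N\theta_n$. For $b<R$ we also have $\delta_N\le\sum_{n>N}\theta_n$. Thus $\limsup\delta_N^{1/N}=b/R$, and Proposition \ref{PropNorm} finishes the proof.
\end{proof}

\begin{corollary}\label{CorOpen}
The kernel admits an expansion \eqref{Series}, locally uniformly convergent in the open square $|x|,|t|<b$, if and only if $q$ is monodromy-free in the disc $|z|<b$. For $q\in C(\mathbb R)$ the expansion holds uniformly on every square if and only if $q$ is monodromy-free in $\mathbb C$.
\end{corollary}

\begin{proof}
Sufficiency follows from (iv). For necessity apply (ii) to the segments $[-b',b']$ with $b'<b$.
\end{proof}

No formula which uses only the derivatives of $q$ at the origin can represent $K$ for all $q\in C^\infty$. Indeed, a perturbation of $q$ which is flat at $0$ changes $K(x,x)$. For analytic potentials, however, the coefficients \eqref{Coef} do represent the kernel even when $b>R$.

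\begin{corollary}
Let $q$ be holomorphic in a neighborhood of $[-b,b]$. Then, uniformly on $\mathbf S$,
\[
K=c_0u_0+\lim_{\delta\to0+}\sum_{n=1}^\infty\frac{c_nu_{2n-1}+b_nu_{2n}}{\Gamma(1+\delta n)} .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{ThEquiv}, $\Phi$ and $\Psi$ are holomorphic in a convex neighborhood of $[-b,b]$. If a germ $\sum a_nz^n$ extends holomorphically to a domain star-shaped about $0$, then $\sum a_nz^n/\Gamma(1+\delta n)$ tends to the extension locally uniformly as $\delta\to0+$ (Mittag-Leffler's theorem, see \cite[\S8.10]{Hardy}). Apply this to $\Phi$ and $\Psi$, and then apply $T$.
\end{proof}

\begin{example}
Let $q=1-\mu\sech^2x$. Near each pole $a=i\pi(k+\frac12)$ we have $q=1+\mu/\sinh^2(z-a)$, which is even in $z-a$. By Theorem \ref{ThDG}, $R=\infty$ if $\mu=m(m+1)$ with an integer $m$, and $R=\pi/2$ otherwise. This explains the convergence observed in \cite[Section 9]{KT} for $\mu=2$ and $b=2,4$. It also shows that an arbitrarily small change of $\mu$ destroys it.

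For $\mu=2$ the solution of \eqref{GDeq} is
\[
2\kappa g=(1+\kappa^{-2}\sech^2x)(1+\kappa^{-2})^{-1/2}.
\]
With $h=0$, formulae \eqref{Coef} show that the even coefficients vanish and that
\[
c_{2k+1}=(2k+1)\,b_{2k+1}=\frac{(-1)^{k+1}}{4^{k+1}\,k!\,(k+1)!}.
\]
This agrees with the values tabulated in \cite[Section 8]{KT}.
\end{example}

The next example shows that the monodromy radius alone does not decide the case $b=R$.

\begin{example}
For $q=\sqrt{b^2+x^2}$ we have $R=b$, and $q$ is bounded in the disc $|z|<b$. By Lemma \ref{LemHol}, $\Phi'$ and $\Psi'$ are bounded in this disc. By Parseval's identity the Taylor coefficients $a_n$ of $\Phi$, and likewise of $\Psi$, satisfy $\sum n^2|a_n|^2b^{2n}<\infty$. Hence $\sum|a_n|b^n<\infty$, and \eqref{Series} holds uniformly on $\mathbf S$.

For $q=\nu(\nu+1)(x-ib)^{-2}$ with $\nu\notin\mathbb Z$ we again have $R=b$. By \eqref{rk}, $r_k$ is a constant multiple of $(x-ib)^{-2k}$. Differentiation of \eqref{GDeq} gives $4r_{k+1}'=r_k'''-4qr_k'-2q'r_k$, whence
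\[
r_k=\frac{(2k)!\,(-\nu)_k(\nu+1)_k}{4^k(k!)^2}\,(x-ib)^{-2k},
\]
where $(\cdot)_k$ is the Pochhammer symbol. Therefore $|b_{2k-1}|(2b)^{2k}\to|\sin\pi\nu|/\pi\ne0$, and \eqref{Series} does not hold uniformly on $\mathbf S$.
\end{example}

\section{Approximate construction of integral kernels}\label{SectApprox}

For a segment $I$ and $\rho>1$, let $\mathcal E_\rho(I)$ be the interior of the ellipse whose foci are the endpoints of $I$ and whose semiaxes add up to $\rho|I|/2$. We use the following classical result.

\begin{theorem}[{see \cite[Chapter 7, \S8]{DL}, \cite[\S9.1]{Szego}}]\label{ThBern}
Let $\phi\in C(I)$. Let $\rho_0\in[1,\infty]$ be the supremum of those $\rho$ for which $\phi$ extends holomorphically to $\mathcal E_\rho(I)$, with $\rho_0=1$ if there are none. Let $d_N$ be any one of the following: the error of the best uniform approximation of $\phi$ by polynomials of degree at most $N$, the modulus of the $N$-th Legendre coefficient of $\phi$, or the uniform error of its $N$-th Legendre sum. Then $\limsup d_N^{1/N}=1/\rho_0$.
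\end{theorem}

For $I\subset[-b,b]$ denote by $\rho(I)$ the supremum of those $\rho$ for which $q|_I$ is monodromy-free in $\mathcal E_\rho(I)$, with $\rho(I)=1$ if there are none. Thus $\rho(I)>1$ exactly when $q|_I$ extends holomorphically to a neighborhood of $I$.

The method proposed in \cite[Section 9]{KT} and developed in \cite{KT2}, \cite{KT3} chooses the coefficients of $K_N$ so as to approximate the two functions in \eqref{Hyp} uniformly on $[-b,b]$. By \eqref{GoursatEst}, the error of the optimal choice is comparable to
\[
E_N=\min_{c_n,\,b_n}\|K-K_N\| .
\]

\begin{theorem}
For every $q\in C[-b,b]$ and $h\in\mathbb C$,
\[
\limsup_{N\to\infty}E_N^{1/N}=\frac1{\rho([-b,b])} .
\]
\end{theorem}

\begin{proof}
If $p_1,p_2$ are polynomials of degree at most $N$, then $T[p_1(\xi)+p_2(\eta)]$ has the form $K_N$. Together with \eqref{GL} and Proposition \ref{PropNorm}, this shows that $E_N$ is comparable to the sum of the errors of the best polynomial approximations of $\Phi$ and $\Psi$. Now apply Theorem \ref{ThBern} and Theorem \ref{ThEquiv} with $\Omega=\mathcal E_\rho([-b,b])$.
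\end{proof}

Let $P_n(z)=\sum_kl_{k,n}z^k$ be the Legendre polynomials. It was shown in \cite{KNT} that for $0<x\le b$ and $|t|\le x$,
\begin{equation}\label{Leg}
K(x,t)=\sum_{n=0}^\infty\frac{\beta_n(x)}xP_n\Bigl(\frac tx\Bigr),\qquad
\beta_n(x)=\frac{2n+1}2\Bigl(\sum_{k=0}^n\frac{l_{k,n}\varphi_k(x)}{x^k}-1\Bigr).
\end{equation}

\begin{theorem}\label{ThLeg}
For every $q\in C[-b,b]$, $h\in\mathbb C$ and $0<x\le b$,
\[
\limsup_{n\to\infty}|\beta_n(x)|^{1/n}
=\limsup_{N\to\infty}\ \max_{|t|\le x}\Bigl|K(x,t)-\sum_{n=0}^N\frac{\beta_n(x)}xP_n\Bigl(\frac tx\Bigr)\Bigr|^{1/N}
=\frac1{\rho([0,x])} .
\]
No sequence of polynomials in $t$ of degrees at most $N$ approximates $K(x,\cdot)$ uniformly on $[-x,x]$ at a better geometric rate.
\end{theorem}

\begin{proof}
The map $z\mapsto2z-x$ takes $\mathcal E_\rho([0,x])$ onto $\mathcal E_\rho([-x,x])$. It remains to apply Theorems \ref{ThSection} and \ref{ThBern}.
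\end{proof}

\begin{remark}
The three methods can now be compared. The ellipse $\mathcal E_\rho([0,b])$ lies in $\mathcal E_\rho([-b,b])$, and the latter lies in the disc of radius $b(\rho+\rho^{-1})/2$. Hence for $b<R$
\[
\rho([0,b])\ge\rho([-b,b])\ge\frac Rb+\sqrt{\frac{R^2}{b^2}-1}\ge\frac Rb .
\]
\end{remark}

\section{Application to the Sturm--Liouville equation}\label{SectSL}

Let $y(x,\omega)=T[e^{i\omega x}]$ be the solution of $-y''+qy=\omega^2y$ with $y(0)=1$ and $y'(0)=i\omega+h$. We have $\int_{-1}^1P_n(\tau)e^{iz\tau}d\tau=2i^nj_n(z)$, where $j_n$ is the spherical Bessel function. So truncation of \eqref{Leg} gives the partial sums
\[
y_N(x,\omega)=e^{i\omega x}+2\sum_{n=0}^Ni^n\beta_n(x)j_n(\omega x)
\]
of the Neumann series of Bessel functions from \cite{KNT}. Their use in spectral problems rests on the fact that the error is bounded independently of the real parameter $\omega$. We can now give the exact rate of this uniform error.

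\begin{theorem}
For every $q\in C[-b,b]$, $h\in\mathbb C$ and $0<x\le b$,
\[
\limsup_{N\to\infty}\Bigl(\sup_{\omega\in\mathbb R}|y(x,\omega)-y_N(x,\omega)|\Bigr)^{1/N}=\frac1{\rho([0,x])} .
\]
\end{theorem}

\begin{proof}
Denote the supremum by $\varepsilon_N$. It does not exceed $2x$ times the uniform error of the $N$-th sum of \eqref{Leg}, so the upper bound follows from Theorem \ref{ThLeg}.

For the lower bound note that
\[
2m_N|\beta_N(x)|\le\varepsilon_N+\varepsilon_{N-1},\qquad m_N=\sup_{z\in\mathbb R}|j_N(z)| .
\]
The total variation of $P_N$ on $[-1,1]$ is at most $2N$, and integration by parts gives $|j_N(z)|\le(N+1)/|z|$ for real $z$. By Plancherel's theorem,
\[
\frac\pi{2N+1}=\int_{\mathbb R}j_N(z)^2\,dz\le\int_{\mathbb R}\min\Bigl(m_N^2,\frac{(N+1)^2}{z^2}\Bigr)dz=4(N+1)\,m_N .
\]
Hence $|\beta_N(x)|\le CN^2(\varepsilon_N+\varepsilon_{N-1})$, and Theorem \ref{ThLeg} gives the lower bound.
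\end{proof}

\end{document}
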